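# Complexity Classifications for Affine Hybrid Logic in Post's Framework

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hybrid logic with the binder $\downarrow$ extends modal logic by names for states, and its satisfiability problem is undecidable. In 2009, Meier, Mundhenk, Schneider, Thomas, Weber and Weiss studied this problem for restricted sets of Boolean connectives over four classes of frames. They left open the fragments based on exclusive or. We classify all of these fragments. Without the jump operator $@$, satisfiability is in P over arbitrary frames and over total frames, where the full logic is undecidable. It is PSPACE-complete over transitive frames and over equivalence relations, where the full logic is NEXPTIME-complete. With $@$, exclusive or is as hard as the full set of connectives: the problem is NEXPTIME-complete over equivalence relations and undecidable over the other three classes.

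## 1 Introduction

The subject of this paper is satisfiability in hybrid logic. This logic adds three devices to modal logic: nominals, which name states; the binder $\downarrow$, which names the current state; and the operator $@$, which jumps to a named state.

The binder makes satisfiability undecidable [1], and this has prompted a search for easier fragments. One option is to restrict the frames. Decidability returns over equivalence relations [10] and, if $@$ is absent, over transitive frames [11].

A second option is to allow only the connectives in a fixed set $B$ of Boolean functions. Lewis [8] introduced this restriction for propositional logic, and Post's lattice [12] makes it possible to treat all sets $B$ at once. Meier et al. [9] combined both options for arbitrary, total and transitive frames and for equivalence relations. They determined the complexity of most fragments, but left open those based on exclusive or, the *affine* fragments. Affine cases are also missing from several related classifications, and the 2026 survey [3] lists this recurring gap among its open problems.

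We close the gap for the fragments of [9]. As Creignou, Schmidt and Thomas [4] do for abduction, we simulate constants so that several clones collapse into one, treat that clone, and rewrite connectives without exponential growth. Three clones collapse here, and four levels of complexity appear.

- Without $@$, over arbitrary or total frames, satisfiability is in P. A formula is satisfiable exactly when its terms do not cancel syntactically.
- Without $@$, over transitive frames or equivalence relations, it is PSPACE-complete. Affine formulae can compare states, but they cannot enforce large clusters.
- With $@$, conjunction can be simulated. The problem is then NEXPTIME-complete over equivalence relations and undecidable over the other three classes.

The closest earlier results concern modal logic without names. Hemaspaandra, Schnoor and Schnoor [5] gave a cancellation algorithm for the affine fragments of K and KD, and our polynomial-time algorithm extends theirs. Its correctness needs a new argument, because names let a formula return to states that are still under construction. Krebs and Meier [6] showed that exclusive or can cause hardness, by proving NP-hardness for multi-modal S5. The idea of obtaining conjunction from equivalence and quantification goes back to Tarski [14], who worked in a higher-order setting. Our PSPACE algorithm decomposes models into clusters, as in [11], and then searches in the manner of [7, 2].

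Section 2 fixes notation. Section 3 defines the problem and provides the common tools. Sections 4 and 5 treat the languages without and with $@$. Section 6 summarizes the results, and Section 7 concludes.

## 2 Preliminaries

*Complexity theory.* Hardness refers to polynomial-time many-one reductions. We use that nondeterministic polynomial space equals PSPACE, and that evaluating closed quantified Boolean formulae is PSPACE-complete [13].

*Clones of Boolean functions.* A *clone* is a set of Boolean functions that contains the projections and is closed under composition. We write $[B]$ for the clone generated by $B$. A function is *affine* if it is a sum of variables and constants over $\mathrm{GF}(2)$. By [12], exactly five clones of affine functions contain a function with two or more essential variables:
$$\mathsf L=[\{\oplus,1\}],\quad \mathsf L_0=[\{\oplus\}],\quad \mathsf L_1=[\{x\oplus y\oplus 1\}],$$
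$$\mathsf L_2=[\{x\oplus y\oplus z\}],\quad \mathsf L_3=[\{x\oplus y\oplus z\oplus 1\}].$$
We identify truth values with the elements of $\mathrm{GF}(2)$.

*Hybrid formulae.* There are propositions $p$, nominals, and state variables $x$. A *name* $a$ is a nominal or a state variable. Hybrid $B$-formulae are given by
$$\varphi::=p\mid a\mid f(\varphi,\dots,\varphi)\mid\Diamond\varphi\mid\Box\varphi\mid{\downarrow}x.\varphi\mid @_a\varphi\qquad(f\in B).$$
A *sentence* has no free state variable. A *model* consists of a frame $(W,R)$, a subset of $W$ for each proposition, and a state for each nominal. An *assignment* $g$ maps state variables to states.

A name is true exactly at the state it denotes. The operators $\Diamond$ and $\Box$ quantify over successors. The formula ${\downarrow}x.\varphi$ holds at $w$ under $g$ if $\varphi$ holds at $w$ under $g[x\mapsto w]$. The formula $@_a\varphi$ holds if $\varphi$ holds at the state denoted by $a$. For formulae without $@$ we also allow partial assignments, under which a variable with no value is false everywhere.

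The frame classes are **all** (all frames), **total** (every state has a successor), **trans** (transitive frames) and **ER** (equivalence relations). A *final cluster* is a nonempty set $C$ of states, each of which has exactly $C$ as its set of successors.

## 3 The Satisfiability Problem

Let $\mathfrak F$ be a frame class, let $B$ be a finite set of Boolean functions, and let $\{\Diamond,\downarrow\}\subseteq O\subseteq\{\Diamond,\Box,\downarrow,@\}$.

> **Problem:** $\mathfrak F\text{-SAT}(O,B)$
>
> **Instance:** A hybrid $B$-formula $\varphi$ with operators from $O$.
>
> **Question:** Is $\varphi$ true at some state of some model over a frame in $\mathfrak F$, under some assignment?

Free variables can be replaced by new nominals, so we assume that instances are sentences. The Boolean case is known.

**Theorem 3.1 ([9]; see also [1, 10, 11]).** *Let $B=\{\wedge,\neg\}$.*

1. *$\mathfrak F\text{-SAT}(\{\Diamond,\downarrow\},B)$ is undecidable for* **all** *and* **total***, and NEXPTIME-complete for* **trans** *and* **ER**.
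2. *$\mathfrak F\text{-SAT}(\{\Diamond,\downarrow,@\},B)$ is undecidable for* **all**, **total** *and* **trans***, and NEXPTIME-complete for* **ER**.

If $B\subseteq\mathsf L_1$, every formula holds in a single reflexive state at which all propositions are true. This covers $\mathsf L_1$ and $\mathsf L_2$. The cases to be settled are therefore $[B]\in\{\mathsf L_0,\mathsf L_3,\mathsf L\}$. Constants reduce them to a single case.

**Lemma 3.2.** *If $[B]\in\{\mathsf L_0,\mathsf L_3,\mathsf L\}$, then $\mathfrak F\text{-SAT}(O,B)$ and $\mathfrak F\text{-SAT}(O\setminus\{\Box\},\{\oplus,1\})$ reduce to each other.*

*Proof.* Each function of $B$ is a sum of some of its arguments and a constant, and $\Box\psi\equiv1\oplus\Diamond(1\oplus\psi)$. No argument is repeated in these expressions, which gives one reduction.

For the other, ${\downarrow}x.x$ expresses $1$. Since $[B\cup\{1\}]=\mathsf L$, some fixed $B$-sentence expresses $0$. Take a function of $B$ with two essential arguments and set its other arguments to $1$. The result $h(x,y)$ is $x\oplus y$ or $x\oplus y\oplus1$. In both cases $h(h(x,y),0)=x\oplus y$, and $x$ and $y$ each occur once. ∎

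From now on, an *affine formula* uses the connectives $\oplus$ and $1$. We abbreviate $\neg\psi:=\psi\oplus1$ and $0:=1\oplus1$.

All our lower bounds use the formulae
$$\operatorname{con}(\psi):=\Diamond\psi\oplus\Diamond\neg\psi,\qquad \operatorname{mul}(\gamma,\psi):=\Diamond(\psi\oplus\gamma)\oplus\Diamond\psi .$$
The first holds at $w$ if and only if $w$ has a successor and $\psi$ has the same value at all successors. For the second, checking $c=0$ and $c=1$ shows:

$$\text{if $\gamma$ has value $c$ at all successors of $w$, then }\operatorname{mul}(\gamma,\psi)=c\cdot\operatorname{con}(\psi)\text{ at }w.\tag{1}$$

Let $a$ be a name or the constant $0$. Let $y$ be a variable that differs from $a$ and is not free in $\gamma$ or $\delta$. Define
$$\begin{aligned}
\nu_a&:={\downarrow}y.\operatorname{con}(y\oplus a),\\
\operatorname{grd}_a(\gamma)&:=\Diamond\gamma\oplus\operatorname{mul}(\gamma,\nu_a),\\
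\operatorname{but}_a(\gamma,\delta)&:=\operatorname{mul}\bigl(\gamma,\ {\downarrow}y.\operatorname{mul}(\delta,y\oplus a)\bigr).
\end{aligned}$$
Fix a model and an assignment. A state $w$ is *$a$-split* if $\nu_a$ is true at one successor of $w$ and false at another. A formula is *steady* at $w$ with value $c$ if it has value $c$ at every state reachable from $w$ in one or two steps.

**Lemma 3.3.** *Let $\gamma$ and $\delta$ be steady at $w$, with values $c$ and $d$.*

1. *$\operatorname{grd}_a(\gamma)$ holds at $w$ if and only if $c=1$ and $w$ is $a$-split.*
2. *If $w$ is $a$-split, then $\operatorname{but}_a(\gamma,\delta)$ holds at $w$ if and only if $c=1$ and $d=0$.*
3. *Let $w$ lie in a final cluster $C$. Then $w$ is not $0$-split. If $a$ denotes a state of $C$, then $w$ is $a$-split if and only if $|C|\ge3$.*

*Proof.* 1. By (1), the value at $w$ is $c\cdot(\Diamond1\oplus\operatorname{con}(\nu_a))$. The second factor says that $w$ is $a$-split.

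2. By (1), the formula ${\downarrow}y.\operatorname{mul}(\delta,y\oplus a)$ has value $d\cdot\nu_a$ at each successor of $w$. Since $w$ is $a$-split, this value is constant on the successors exactly if $d=0$. Now apply (1) at $w$.

3. The formula $\nu_0$ is true throughout $C$ if $|C|=1$, and false throughout $C$ otherwise. The formula $\nu_a$ is true at the state $a$. At any other state of $C$ it says that a two-element subset of $C$ is all of $C$, that is, $|C|=2$. ∎

**Remark 3.4.** In $\operatorname{but}_a(\gamma,\delta)$ the formula $\gamma$ occurs once and $\delta$ occurs twice. When we translate a conjunction with this gadget, we put the shorter conjunct in the second position. The translation then has quadratic length, by induction and the inequality $k^2+2m^2+1\le(k+m+1)^2$ for $m\le k$.

## 4 The Complexity of Satisfiability without @

**Theorem 4.1.** *Let $[B]\in\{\mathsf L_0,\mathsf L_3,\mathsf L\}$ and $\{\Diamond,\downarrow\}\subseteq O\subseteq\{\Diamond,\Box,\downarrow\}$. Then $\mathfrak F\text{-SAT}(O,B)$ is*

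1. *PSPACE-complete if $\mathfrak F$ is* **trans** *or* **ER**,
2. *in P if $\mathfrak F$ is* **all** *or* **total**.

By Lemma 3.2 it suffices to consider affine sentences. The theorem follows from Propositions 4.2, 4.5 and 4.6.

### 4.1 Arbitrary and total frames

**Proposition 4.2.** *Satisfiability of affine sentences without $@$ is in P over* **all** *and over* **total**.

*Proof.* We compute a normal form and show that every nonzero normal form is satisfiable.

*The normal form.* Rewrite the input $\varphi$ with $\Box$ in place of $\Diamond$. Let $D$ be its modal depth, $P$ its set of propositions and $N$ its set of nominals. Take new variables $x_0,\dots,x_{D-1}$ and put $N_d:=N\cup\{x_0,\dots,x_{d-1}\}$.

For $d=D,\dots,0$, let $V_d$ be the vector space over $\mathrm{GF}(2)$ whose basis is
$$\{1\}\cup P\cup N_D\quad(d=D),\qquad\{[\psi]\mid\psi\in V_{d+1}\}\cup P\cup N_d\quad(d<D).$$
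Here $[\psi]$ stands for ${\downarrow}x_d.\Box\psi$, and a vector is read as the exclusive or of its basis elements. Over **total** we omit the basis element $[0]$ and read $[0]$ as the zero vector, which is sound because $\Box0$ is false there. The vectors $e_D:=1$ and $e_d:=[e_{d+1}]$ are valid formulae.

To each subformula occurrence lying under exactly $d$ boxes we assign a vector of $V_d$.

- The constant $1$ receives $e_d$. Propositions and nominals receive themselves.
- A variable whose binder lies under exactly $j$ boxes receives $x_j$ if $j<d$, and $e_d$ if $j=d$.
- An exclusive or receives the sum of the two vectors.
- ${\downarrow}x.\chi$ receives the vector of $\chi$.
- $\Box\chi$ receives $[\psi]$, where $\psi$ is the vector of $\chi$.

A binder under $j$ boxes stores the state reached after $j$ steps of the evaluation. The normal form stores the same state in $x_j$. Hence the vector assigned to $\varphi$ is equivalent to $\varphi$ over the frame class.

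We represent vectors as nested sorted lists and cancel repeated entries. The lists have $O(|\varphi|\cdot(D+1))$ symbols, so the computation takes polynomial time. The algorithm accepts if the final vector is nonzero. It remains to satisfy every nonzero vector of $V_0$.

*Coordinates.* We define linearly ordered sets $J_d$, and for each $j\in J_d$ a linear functional $\chi\mapsto\chi_j$ on $V_d$.

The set $J_D$ is the basis of $V_D$, with $1$ first, then the propositions, then the names. The functional $\chi_j$ is the coefficient of $j$ in $\chi$.

For $d<D$, the set $J_d$ consists first of the subsets $I\subseteq J_{d+1}$, then of $P$, then of $N_d$. Over **total** we use only nonempty subsets. Subsets are ordered by putting $I'<I$ if the largest element of their symmetric difference lies in $I$. For $j\in P\cup N_d$, $\chi_j$ is again the coefficient of $j$. For a subset $I$ we put
$$\chi_I:=\sum_{[\psi]\text{ occurs in }\chi}\ \prod_{k\in I}\psi_k .$$

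These coordinates determine $\chi$. Indeed, suppose inductively that this holds for $V_{d+1}$, and let $[\psi^*]$ be a basis element of $V_d$. Then
$$\prod_{k\in J_{d+1}}(\psi_k+\psi^*_k+1)$$
is $1$ exactly for $\psi=\psi^*$. This polynomial in the $\psi_k$ has no constant term if $\psi^*\ne0$. Expanding it and summing over the $[\psi]$ in $\chi$ expresses the coefficient of $[\psi^*]$ as a linear combination of the $\chi_I$.

In particular, every linear functional of the coefficients of the $[\psi]$ is a linear combination of the $\chi_I$.

*The model.* There is one state for each nominal. There is also one state for each sequence $(j_0,\dots,j_d)$ with $0\le d\le D$ and $j_i\in J_i\setminus N_i$ for all $i$.

Let $c$ be such a sequence of length $d\le D$, or the empty sequence if $d=0$. Let $g_c$ map each $x_i$ with $i<d$ to the prefix of $c$ of length $i+1$. For $j\in J_d$, define $w(c,j)$ as the extended sequence $(c,j)$ if $j\notin N_d$. If $j\in N_d$, let it be the state that $j$ denotes under $g_c$.

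A proposition $p$ holds exactly at the sequences ending in $p$. A sequence $u$ ending in a subset $I$ has the successors $w(u,k)$ for $k\in I$. Every other state is its own only successor. The frame is total if only nonempty subsets are used.

*Claim.* For all such $c$ and all $j\in J_d$, the value of $\chi\in V_d$ at $w(c,j)$ under $g_c$ is
$$\chi_j+\sum_{k<j}\kappa_k\,\chi_k,\tag{2}$$
with coefficients $\kappa_k$ that do not depend on $\chi$.

The value is linear in $\chi$. We use downward induction on $d$.

Suppose $j$ is a name. The names in $N_d$ denote pairwise distinct states, so together they contribute $\chi_j$. The other basis elements contribute a combination of coordinates that precede all names.

Suppose $j$ is a proposition. No name and no other proposition holds at $(c,j)$, so the propositions contribute $\chi_j$. The remaining basis elements contribute a combination of earlier coordinates. If $d=D$ and $j=1$, the value is exactly $\chi_1$.

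Finally, suppose $j$ is a subset $I$, and let $u=(c,I)$. No name in $N_d$ and no proposition holds at $u$, and $g_c[x_d\mapsto u]=g_u$. By induction, the value of $[\psi]$ at $u$ is
$$\prod_{k\in I}\Bigl(\psi_k+\sum_{l<k}\kappa_{k,l}\,\psi_l\Bigr).$$
Expand this product, using $\psi_l^2=\psi_l$. One term is $\prod_{k\in I}\psi_k$. For any other term, let $k$ be the largest index whose factor does not contribute $\psi_k$. The term's index set $I'$ agrees with $I$ above $k$ and omits $k$. So $I'<I$, and $I'$ is nonempty. Summing over the $[\psi]$ in $\chi$ gives (2), which proves the claim.

Now let $\chi\in V_0$ be nonzero, and take the least $j$ with $\chi_j=1$. By (2), $\chi$ is true at $w(c,j)$ for the empty sequence $c$. ∎

### 4.2 Transitive frames and equivalence relations

Fix an affine sentence $\varphi$ of length $n$ without $@$. Let $\Sigma$ consist of $\varphi$ and all $\psi$ such that $\Diamond\psi$ is a subformula of $\varphi$.

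In a transitive frame, two states lie in the same *cluster* if they are equal or are successors of each other. A cluster is either *reflexive*, meaning that $R$ is universal on it, or a single irreflexive state. We write $C<C'$ if $C\neq C'$ and the states of $C'$ are successors of those of $C$.

A *block* $b$ consists of:

- a reflexive or irreflexive cluster $C$;
- a valuation on $C$ of the propositions of $\varphi$;
- a partial map from the nominals of $\varphi$ to $C$;
- a set $U(b)\subseteq\Sigma$.

We evaluate subformulae in $b$ under partial assignments into $C$, with names that have no value being false. Only the clause for $\Diamond$ changes. The formula $\Diamond\psi$ holds under $g$ if $\psi\in U(b)$, or if $C$ is reflexive and $\psi$ holds somewhere in $b$ under $g$. Let $T(b)$ be the set of $\psi\in\Sigma$ that hold somewhere in $b$ under the empty assignment.

A *labelling* of a transitive model chooses a set $U(C)\subseteq\Sigma$ for each cluster, and so turns each cluster into a block. It is *coherent* if $U(C)=\bigcup_{C'>C}T(C')$ for all $C$.

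**Lemma 4.3.** *Every transitive model has a coherent labelling. Under any coherent labelling, truth in the model agrees with truth in the block, for all subformulae of $\varphi$, all clusters $C$, all states of $C$ and all partial assignments into $C$.*

*Proof.* Call $\psi\in\Sigma$ *correctly labelled* if, for each $C$, we have $\psi\in U(C)$ exactly when $\psi$ holds in the model, under the empty assignment, in some $C'>C$.

Evaluation that starts in a cluster $C'>C$ never visits $C$, since there is no $@$. So in $C'$ an assignment into $C$ acts like the empty assignment. Consequently, if model and blocks agree on $\psi$ and $\psi$ is correctly labelled, then they agree on $\Diamond\psi$. Agreement plainly holds for atoms and passes through $\oplus$ and $\downarrow$.

Choose the labelling under which all of $\Sigma$ is correctly labelled. Induction gives agreement on all subformulae, and coherence follows.

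Conversely, under a coherent labelling, agreement on $\psi$ implies that $\psi$ is correctly labelled. So the same induction gives agreement. ∎

The next lemma is where affineness is used. Call a block *small* if it has at most $5n^2$ states.

**Lemma 4.4.** *Every block $b$ has a small sub-block $b'$ with the same nominals, $U(b')=U(b)$ and $T(b')=T(b)$.*

*Proof.* We may assume that the cluster $C$ of $b$ is reflexive. For a subformula $\psi$, let $\ell_\psi$ be the sum of the occurrences of propositions in $\psi$ that are not under any $\Diamond$. For $\psi\in\Sigma$ and $t\in\{0,1\}$, put
$$Z_{\psi,t}:=\{z\in C\mid \ell_\psi\text{ has value }t\text{ at }z\}.$$

Start with the set $S$ of states named by nominals. While some $Z_{\psi,t}\setminus S$ has between $1$ and $n$ elements, add it to $S$. Afterwards each $Z_{\psi,t}\setminus S$ is empty or has at least $n+1$ elements.

Let $C'$ consist of $S$ and $n+1$ elements from each nonempty $Z_{\psi,t}\setminus S$. Each pair $(\psi,t)$ contributes at most $n+1$ states in total, so $|C'|\le n+2n(n+1)\le5n^2$. Let $b'$ be the restriction of $b$ to $C'$, with the same set $U$.

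Let $g$ and $g'$ be partial assignments into $C$ and $C'$ with the same domain. Write $g\sim g'$ if the pairs $(g(x),g'(x))$, together with the identity on $S$, form an injective partial function. Write $(g,z)\sim(g',z')$ if this remains so after adding the pair $(z,z')$. We prove the following by induction on $\psi$.

(i) If $(g,z)\sim(g',z')$, then $\psi\oplus\ell_\psi$ has the same value at $(g,z)$ in $b$ as at $(g',z')$ in $b'$.

(ii) If $\psi\in\Sigma$ and $g\sim g'$, then $\psi$ holds somewhere in $b$ under $g$ if and only if it holds somewhere in $b'$ under $g'$.

Statement (i) is immediate for $1$, propositions and names. It passes through $\oplus$ by linearity, and through $\downarrow$ because binding the current state preserves $\sim$. For $\Diamond\psi$ it follows from (ii) for $\psi$.

It remains to derive (ii) from (i) for the same $\psi$. Call a state *fresh* if it lies outside $S$ and outside the range of the assignment on its side. Any fresh $z$ and any fresh $z'$ satisfy $(g,z)\sim(g',z')$. There are at most $n$ variables, so each nonempty $Z_{\psi,t}\setminus S$ contains fresh states on both sides.

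*Case 1: $\ell_\psi$ takes both values on $C\setminus S$.* By (i), $\psi\oplus\ell_\psi$ has one and the same value at all fresh states of both blocks. On each side $\ell_\psi$ takes both values at fresh states. So $\psi$ holds somewhere on each side.

*Case 2: $\ell_\psi$ takes at most one value on $C\setminus S$.* Every state on either side has a $\sim$-partner on the other side: itself if it lies in $S$, the value of the same variable if it is stored in one, and any fresh state otherwise. Two partners are equal or both lie outside $S$, so $\ell_\psi$ agrees on them. By (i), so does $\psi$.

Finally, (ii) for the empty assignments gives $T(b')=T(b)$. ∎

**Proposition 4.5.** *Satisfiability of affine sentences without $@$ is in PSPACE over* **trans** *and over* **ER**.

*Proof.* For a small block $b$, recursive evaluation computes $T(b)$ in polynomial space.

Over **ER**, Lemmas 4.3 and 4.4 show that $\varphi$ is satisfiable if and only if $\varphi\in T(b)$ for some small reflexive block with $U(b)=\emptyset$. Nominals missing from $b$ can be placed in a separate cluster. This condition can be tested in polynomial space.

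Over **trans**, guess small blocks $b_1,\dots,b_m$, with $m\le n$, such that each contains a nominal and every nominal of $\varphi$ lies in exactly one of them. Call a block without nominals *anonymous*.

For $U\subseteq\Sigma$ and $0\le r\le m$, call $(U,r)$ *good* if every $\psi\in U$ has a *witness*. A witness is a small block $b$ with $\psi\in T(b)$ and $U(b)\cup T(b)\subseteq U$ such that either

- $b=b_j$ for some $j>r$, or
- $b$ is anonymous, and $U(b)=U$ or $(U(b),r)$ is good.

The recursion is only on proper subsets of $U$, so goodness is well defined and decidable in polynomial space. The algorithm accepts if both of the following hold.

(a) Every pair $(U(b_j),j)$ is good.

(b) $\varphi\in T(b_0)$, where $b_0$ is one of $b_1,\dots,b_m$, or a small anonymous block with $(U(b_0),0)$ good.

Suppose $\varphi$ has a transitive model, and label it coherently. List the clusters containing nominals as $C_1,\dots,C_m$, so that $C_i<C_j$ implies $i<j$. Let $b_j$ be the small sub-block of $C_j$ given by Lemma 4.4. For a cluster $C$, let $r(C)$ be the largest $j$ with $C_j\le C$, or $0$ if there is none.

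We show by induction on $|U(C)|$ that $(U(C),r)$ is good for all $r\le r(C)$. Given $\psi\in U(C)$, take $C'>C$ with $\psi\in T(C')$. Coherence gives $U(C')\cup T(C')\subseteq U(C)$. If $C'=C_j$, then $j>r(C)$. Otherwise $C'$ is anonymous and $r(C')\ge r(C)$, so $U(C')=U(C)$ or the induction hypothesis applies. In each case the small sub-block of $C'$ is a witness. Conditions (a) and (b) follow.

Conversely, suppose (a) and (b) hold. Start with one copy of each $b_j$, of rank $j$. If $b_0$ is anonymous, add a copy of it of rank $0$. For each copy, with set $U$ and rank $r$, and each $\psi\in U$, choose a witness for $\psi$ and $(U,r)$. If it is $b_j$, draw an arc to the copy of $b_j$. Otherwise draw an arc to a new copy of the witness, of rank $r$. The pair of the new copy is again good, so the process can be continued, possibly forever.

Ranks never decrease along arcs, and they increase on entering any $b_j$. Every other arc leads to a newly created copy. So the arcs form no cycle.

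Order the copies by the transitive closure of the arcs. This gives a transitive model whose clusters are the copies, and each nominal names one state. Every $\psi\in U(C)$ has a witness above $C$. The inclusions along arcs give $T(C')\subseteq U(C)$ whenever $C<C'$. So the labelling is coherent, and Lemma 4.3 shows that $\varphi$ is satisfied. ∎

**Proposition 4.6.** *Let $\mathfrak F$ be a class of transitive frames that contains the universal relation on three states. Satisfiability over $\mathfrak F$ is PSPACE-hard for affine sentences without $@$, even without propositions and nominals.*

*Proof.* Let $Q$ be a closed quantified Boolean formula built with $\exists$, $\neg$ and $\wedge$. We treat its variables as state variables and take a new state variable $s$. As for the first-order theory of equality [13], a variable counts as true if it denotes the same state as $s$. Put
$$x^*:=\operatorname{con}(x\oplus s),\qquad(\neg\alpha)^*:=\neg\alpha^*,\qquad(\exists x\,\alpha)^*:=\Diamond{\downarrow}x.\alpha^*,$$
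$$(\alpha\wedge\beta)^*:=\operatorname{but}_s(\alpha^*,\neg\beta^*),$$
ordering conjuncts as in Remark 3.4. Let $\theta:=\operatorname{grd}_s(Q^*)$, and let $\theta_0$ result from $\theta$ by replacing $s$ with $0$.

Consider a final cluster $C$ that contains the values of $s$ and of the other variables. Each $\alpha^*$ is a sum of constants and formulae beginning with $\Diamond$. It therefore has one value throughout $C$ and is steady there. The same is true after replacing $s$ with $0$.

If $|C|\ge3$, then $x^*$ holds exactly when $x$ and $s$ denote the same state. By Lemma 3.3 and induction, each $\alpha^*$ then has the value of $\alpha$. Applying Lemma 3.3 to $\theta$ and $\theta_0$, for $C$ of any size, we obtain:
$$\theta\oplus\theta_0\text{ holds in }C\iff |C|\ge3\text{ and }Q\text{ is true}.\tag{3}$$

It remains to force evaluation into a final cluster. Put
$$\tau:=\theta\oplus\theta_0,\qquad\iota:=\neg\Diamond s,\qquad\Phi:={\downarrow}s.\bigl(\Diamond(\iota\oplus\tau)\oplus\Diamond\iota\bigr).$$
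In $\theta$, the variable $s$ occurs only under $\Diamond$. In a transitive model, therefore, $\theta$ and $\theta_0$ agree at every state that does not have $s$ as a successor. So $\iota$ and $\tau$ are never true together. Hence $\Diamond(\iota\oplus\tau)\equiv\Diamond\iota\vee\Diamond\tau$, and
$$\Phi\equiv{\downarrow}s.(\Box\Diamond s\wedge\Diamond\tau).$$

Suppose $\Phi$ holds at $w$. Then $w$ has a successor, and every successor of $w$ has $w$ as a successor. By transitivity, the successors of $w$ form a final cluster containing $w$. By (3), $Q$ is true. Conversely, if $Q$ is true, then $\Phi$ holds in the three-state cluster. By Remark 3.4, $\Phi$ is computable in polynomial time. ∎

## 5 The Complexity of Satisfiability with @

**Theorem 5.1.** *Let $[B]\in\{\mathsf L_0,\mathsf L_3,\mathsf L\}$ and $\{\Diamond,\downarrow,@\}\subseteq O$. Then $\mathfrak F\text{-SAT}(O,B)$ is*

1. *undecidable if $\mathfrak F$ is* **all**, **total** *or* **trans**,
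2. *NEXPTIME-complete if $\mathfrak F$ is* **ER**.

One reduction gives all four lower bounds.

**Proposition 5.2.** *Let $\mathfrak F$ be closed under disjoint union with a three-state final cluster. Then $\mathfrak F\text{-SAT}(\{\Diamond,\downarrow,@\},\{\wedge,\neg\})$ reduces to $\mathfrak F\text{-SAT}(\{\Diamond,\downarrow,@\},\{\oplus,1\})$.*

*Proof.* Given a sentence $\varphi$, take a new nominal $h$ and new variables $x$ and $y$. Define a translation $\alpha\mapsto\alpha^\circ$ that fixes atoms, commutes with $\neg$, $\Diamond$, $\downarrow$ and $@$, and satisfies
$$(\alpha\wedge\beta)^\circ:={\downarrow}x.@_h\operatorname{but}_h(@_x\alpha^\circ,\ @_x\neg\beta^\circ).$$
We order conjuncts as in Remark 3.4. Neither $x$ nor $y$ is free in any $\alpha^\circ$. The reduction outputs
$$\Phi:={\downarrow}x.@_h\operatorname{grd}_h(@_x\varphi^\circ).$$

Under a fixed assignment, a formula beginning with $@_x$ has the same value at all states, so it is steady everywhere. Call a model *suitable* if the state named $h$ is $h$-split. This does not depend on the assignment.

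By Lemma 3.3(2) and induction, $\alpha^\circ$ is equivalent to $\alpha$ in every suitable model. By Lemma 3.3(1), $\Phi$ holds at $w$ exactly when the model is suitable and $\varphi^\circ$ holds at $w$. So every model of $\Phi$ is a model of $\varphi$.

Conversely, add a disjoint three-state final cluster to a model of $\varphi$, and let $h$ name one of its states. Evaluation of $\varphi$ from an old state never enters the new cluster, so $\varphi$ remains true. The new model is suitable by Lemma 3.3(3), and hence satisfies $\Phi$. ∎

*Proof of Theorem 5.1.* All four frame classes satisfy the hypothesis of Proposition 5.2. The lower bounds follow from Theorem 3.1 and Lemma 3.2.

The upper bound for **ER** is the small-model argument of [10], which does not depend on the connectives. Let a sentence of length $n$ hold at $w$, and regard $w$ as named by a nominal. Keep only the clusters that contain named states. In each of them keep the named states and, for each valuation of the propositions, $n+1$ unnamed states with that valuation, or all such states if there are fewer.

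Match states in the old and new models by injective partial maps that fix named states and preserve cluster and valuation. At most $n$ states are stored in variables, so a matching of the stored states extends to any one further retained-cluster state, on either side. Induction on subformulae shows that truth is preserved.

The new model has $2^{O(n)}$ states. It can be guessed and then checked, under all assignments, in time $2^{O(n^2)}$. ∎

## 6 Overview of Results

The table compares the affine fragments, $[B]\in\{\mathsf L_0,\mathsf L_3,\mathsf L\}$, with the Boolean ones. The suffix "-c." means complete. Allowing $\Box$ changes no entry.

| Operators | Connectives | all, total | trans | ER | Source |
|---|---|---|---|---|---|
| $\Diamond,\downarrow$ | affine | in P | PSPACE-c. | PSPACE-c. | Theorem 4.1 |
| $\Diamond,\downarrow$ | Boolean | undecidable | NEXPTIME-c. | NEXPTIME-c. | Theorem 3.1 |
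| $\Diamond,\downarrow,@$ | affine | undecidable | undecidable | NEXPTIME-c. | Theorem 5.1 |
| $\Diamond,\downarrow,@$ | Boolean | undecidable | undecidable | NEXPTIME-c. | Theorem 3.1 |

Identity (1) explains the affine rows. It multiplies by a formula whenever that formula has one value on all successors. The operator $@$ gives every formula this property, so all of Boolean logic returns. In a final cluster, the formulae beginning with $\Diamond$ have it. That suffices to reason about equality of states, but Lemma 4.4 shows that it cannot force exponentially many valuations. Over arbitrary and total frames, without $@$, Proposition 4.2 shows that no identities hold beyond syntactic cancellation.

Transitivity thus has opposite effects in the first two rows. It makes the Boolean language decidable, and it raises the affine language from P to PSPACE-complete.

## 7 Concluding Remarks

We have classified the affine fragments left open in [9], for all four frame classes, with and without $@$. Over arbitrary frames, adding $@$ alone takes the problem from polynomial time to undecidability.

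Two consequences come at no extra cost. Formulae $\varphi$ and $\psi$ are equivalent exactly when $\varphi\oplus\psi$ is unsatisfiable, so equivalence and validity have the complementary complexity in each case. Also, Propositions 4.6 and 5.2 apply to further frame classes, such as preorders.

Our lower bounds use the binder. The affine fragments with $@$ but without $\downarrow$ are not covered here, and neither is the exact complexity within P of the problems in Proposition 4.2.
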